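\documentclass[10pt,a4paper]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}\newcommand{\cO}{\mathcal O}\newcommand{\cQ}{\mathcal Q}
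\newcommand{\cS}{\mathcal S}\newcommand{\cT}{\mathcal T}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Cont}{\mathrm{Cont}}\newcommand{\GAT}{\mathrm{GAT}}\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Set}{\mathrm{Set}}\newcommand{\Fam}{\mathrm{Fam}}\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\Hom}{\mathrm{Hom}}\newcommand{\iiHom}{\mathbf{Hom}}\newcommand{\iiOb}{\mathbf{Ob}}
\newcommand{\cont}{\mathrm{cont}}\newcommand{\id}{\mathrm{id}}\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\sub}{sub}\DeclareMathOperator{\dom}{dom}\DeclareMathOperator{\ev}{ev}
\newcommand{\bx}{\mathbin{\square}}

\begin{document}

\title{A uniqueness theorem for the tensor product\\ of dependently sorted algebraic theories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Almeida has constructed a closed symmetric monoidal structure on the category of contextual categories, or equivalently of generalized algebraic theories. We prove that it is the only one. More precisely, every biclosed monoidal structure on this category is isomorphic to Almeida's in exactly one way, and admits exactly one braiding. Nothing is assumed about the unit, about symmetry, or about compatibility with natural transformations. In particular, the funny tensor product of categories has no dependently sorted counterpart.

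We also construct a closed, symmetric and unital product that is not isomorphic to Almeida's, which shows that associativity cannot be omitted from the hypotheses.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Cartmell's generalized algebraic theories (\cite{Car86}) are equational theories whose sorts may depend on variables. They form a category $\GAT$, which is equivalent to the category $\Cont$ of contextual categories. In \cite{Alm25}, Almeida defined a tensor product of such theories by a syntactic algorithm. The main theorem of \cite{Alm26a} is that this operation extends to a closed symmetric monoidal structure $\otimes$ on $\Cont$, whose unit is the theory $\cO_1$ of a single sort. Subsequently, \cite{Alm26b} showed that it makes $\Cont$ a monoidal model category, and that on cofibrant theories it has the expected set-valued semantics.

These results leave open whether $\otimes$ is one closed structure among several. Its definition builds in a number of choices: which variables a product of two sorts depends on, that operations from the two factors commute, and that morphisms of models are natural transformations. Already on $\Cat$ the last two choices can be reversed, which gives the \emph{funny} tensor product, whose internal hom consists of transformations with no naturality condition. In this text we strengthen Almeida's existence theorem to a complete classification.

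Recall that a monoidal structure $\bx$ is \emph{biclosed} if all the functors $\cA\bx-$ and $-\bx\cA$ have right adjoints. Every closed symmetric or braided monoidal structure is biclosed.

\begin{theorem*}[Theorem \ref{th: main}]
Let $(\bx,\cI)$ be a biclosed monoidal structure on $\Cont$. There is exactly one isomorphism $\cI\cong\cO_1$ and exactly one natural isomorphism $\cA\bx\cB\cong\cA\otimes\cB$, and these make the identity functor strong monoidal. Moreover, $\bx$ has exactly one braiding, namely the symmetry of $\otimes$.
\end{theorem*}

Thus the tensor product, the exponentials and the natural transformations are all determined by the $1$-category $\Cont$.

\subsubsection*{Earlier classification results}

The model for our theorem is the result of Foltz, Lair and Kelly that $\Cat$ has exactly two biclosed monoidal structures, the cartesian and the funny one (\cite{FolLaiKel80}; see also \cite{BouGur15}). We take from them the plan of first determining the unit, and then studying the tensor square of the free arrow by means of its two cocategory structures. Lemma \ref{lem: components} is a variant of Lumsdaine's observation that cocategories in $\Set$ are co-equivalence relations (\cite{Lum11}). The device of presenting a dependent type by a closed family and a map into its base, used in \S\ref{sec: two-continuous}, comes from the local universes of \cite{LumWar15}.

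\subsubsection*{The role of dependent sorts}

Dependent sorts affect the problem in two ways. Firstly, they exclude the funny product. A transformation that is not required to respect a constant would, after substitution into a dependent sort, give maps between unrelated fibres of an arbitrary family of sets.

Secondly, they allow deformations that cocategory arguments cannot detect. For instance, the product of two dependent sorts can be given additional parameters, and \S\ref{sec: hypotheses} shows that this is compatible with closedness, unitality and symmetry. To rule out such deformations we use associativity, in the form of the commutation of left and right internal homs. It shows that each internal hom is a $2$-functor. We then prove that a $2$-functor of this kind turns closed families into dependent types, and that, again by associativity, every dependent type arises in this way.

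\subsection*{Organization of the text}

\begin{itemize}[noitemsep]
\item In Section 2, we fix notation and state the facts about $\otimes$ that will be used.
\item In Section 3, we study arbitrary left adjoint endofunctors of $\Cont$ and determine the unit.
\item In Section 4, we prove that the internal homs out of the free arrow classify natural transformations.
\item In Section 5, we construct dependent types in the values of a right adjoint $2$-functor.
\item In Section 6, we prove the uniqueness theorem.
\item In Section 7, we construct a non-associative product.
\end{itemize}

\section{Preliminaries on contextual categories}

\subsection{Types, terms and generation}

We identify $\Cont$ with $\GAT$. This category is locally finitely presentable (\cite[\S2.1]{Alm26a}), and its limits are computed on objects of each length and on arrows between objects of given lengths. The objects of a contextual category $\cC$ are called \emph{contexts}. We write $\Gamma.T$ for the extension of $\Gamma$ by a type $T$, and $T[\sigma]$ for substitution. Weakening is left implicit, and $\Gamma\times\Delta$ is the extension of $\Gamma$ by the types of $\Delta$. A \emph{point} of $\Gamma$ is an arrow from the empty context. A \emph{closed type} is a context of length $1$, and $\iiOb_1(\cC)$ is the full subcategory of these. We write $\iiHom(\cB,\cC)$ for the category of contextual functors and natural transformations.

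\begin{notation}
\leavevmode
\begin{itemize}[noitemsep]
\item $\cO_n$ is the theory with sorts $O_1$, $O_2(x_1)$, \dots, $O_n(x_1,\dots,x_{n-1})$; it classifies contexts of length $n$. The theory $\cO_n^+$ has in addition an operation $\theta(x_1,\dots,x_{n-1})$ of the last sort; it classifies terms.
\item $\cM$ is the theory with two closed sorts and a unary operation from the first to the second. It classifies arrows of $\iiOb_1(\cC)$, so it is a cocategory in $\Cont$. It has two \emph{ends} $\cO_1\to\cM$, numbered $0$ (source) and $1$ (target), a counit $\cM\to\cO_1$, and a comultiplication $\cM\to\cM\sqcup_{\cO_1}\cM$.
\item For a set $S$, the contextual category $\cZ(S)$ has the finite lists in $S$ as objects, with exactly one arrow between any two. We have $\Hom(\cA,\cZ(S))=\Set(\pi_0\cA,S)$, where $\pi_0\cA$ is the set of types of $\cA$ modulo $T\sim T[\sigma]$. If $\cA$ has no sort equality axioms, $\pi_0\cA$ is its set of sort symbols.
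\item $\cZ=\cZ(\{*\})$ is the terminal object. A morphism $\cZ\to\cC$ is the same as a \emph{unit type}, that is, a closed type that is a terminal object. Unit types are denoted by $u$.
\item $\Fam$ is the contextual category of families of sets, with fibres in $V_\lambda$ for a sufficiently large limit ordinal $\lambda$.
\end{itemize}
\end{notation}

Subobjects of $\cC$ are the collections of types and terms closed under the structural rules. A family of morphisms into $\cC$ \emph{generates} if it factors through no proper subobject; such a family is jointly epimorphic. Colimit cocones generate, and so does the family of all morphisms $\cO_n^+\to\cC$ for $n\ge1$. Left adjoints preserve generating families, since right adjoints preserve monomorphisms. If a family generates, then every type of $\cC$ is a substitution instance of a type in the image of one of its members. Indeed, the contexts built from such instances span a full subobject.

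A theory is \emph{free} if it has no equality axioms. Free theories are dense in $\Cont$. To see this, note that for prescribed lengths the following data are classified by free theories: a context, an arrow, a composable pair, and a type with an arrow into its context. Hence a family of maps $\Hom(\cG,\cC)\to\Hom(\cG,\cD)$, natural in the free theory $\cG$, defines a contextual functor $\cC\to\cD$, and this is the unique one inducing the family.

\subsection{Weak morphisms, generic points and telescopes}

We write $\cont$ for the coreflection from categories with attributes to contextual categories (\cite[Prop.~4.4]{KapLum18}). A \emph{weak morphism} of categories with attributes consists of a functor $G$ preserving terminal objects, a natural map on types, and isomorphisms $G(\Gamma.T)\cong G\Gamma.GT$ over $G\Gamma$ that are compatible with the substitution squares. If the domain is contextual, induction on length gives a unique strict morphism equipped with an isomorphism to $G$ that respects these data (cf.\ \cite[Prop.~46]{AhrLumNor24}). We call the resulting contextual functor into $\cont$ of the codomain the \emph{strictification} of $G$. By uniqueness, strictification commutes with composition by strict morphisms on either side.

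For a context $\Gamma$ of $\cC$, the extensions of $\Gamma$ and the arrows over $\Gamma$ form a contextual category $\cC[\Gamma]$. It is obtained from $\cC$ by freely adjoining a point of $\Gamma$, the \emph{generic point}. By the Yoneda lemma, an arrow $\Gamma\to\Delta$ (resp.\ a type over $\Gamma$) is the same as a rule, natural in morphisms $\cC\to\cC'$, that sends each point of $\Gamma$ in $\cC'$ to a point of $\Delta$ (resp.\ to a closed type) in $\cC'$.

\begin{definition}
A contextual category is \emph{telescopic} if it is equipped with a unit type $u$ and, for each context $\Gamma.T.U$, with a type $\Sigma(T,U)$ and an isomorphism $\Gamma.\Sigma(T,U)\cong\Gamma.T.U$ over $\Gamma$. We require these to be strictly stable under substitution, and that $\Sigma(T,u)=T=\Sigma(u,T)$ with the evident isomorphisms. Naturality in a telescopic $\cC$ always refers to morphisms preserving this structure.
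\end{definition}

If $\cC$ is telescopic then so is $\cC[\Gamma]$, and $\cC\to\cC[\Gamma]$ preserves the structure. For an arbitrary $\cC$, take as new types over $\Gamma$ the extensions of $\Gamma$ of any length $\ge0$, and apply $\cont$. The result $\cC^\Sigma$ is telescopic under concatenation, functorially in $\cC$. We have $\cZ^\Sigma=\cZ(\mathbb N)$, and selecting the extensions of length $1$ gives
\begin{equation}\label{eq: telescopes}
\cC\cong\cC^\Sigma\times_{\cZ^\Sigma}\cZ .
\end{equation}

\begin{lemma}\label{lem: rigid cells}
Suppose that to every natural transformation $\nu:f\Rightarrow g$ between contextual functors we assign another one $\nu^\sharp:f\Rightarrow g$, naturally in the domain $\cB$ and the codomain $\cC$ of $f$ and $g$. Then $\nu^\sharp=\nu$. The same holds for a natural assignment defined only for identity transformations and telescopic $\cC$.
\end{lemma}

\begin{proof}
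Let $\Delta$ be a context of $\cB$ and $\delta$ the generic point of $f\Delta$. The points $\delta$ and $\nu_\Delta\delta$ extend $f$ and $g$ to morphisms $\cB[\Delta]\to\cC[f\Delta]$. Then $\nu$ extends to a transformation $\nu'$ between these, which is an identity if $\nu$ is. Now $\nu'^\sharp$ extends $\nu^\sharp$, and its naturality at the generic point of $\Delta$ says that $\nu^\sharp_\Delta\delta=\nu_\Delta\delta$. Hence $\nu^\sharp_\Delta=\nu_\Delta$.
\end{proof}

\subsection{The tensor product and exponentials}

We use the following facts about the closed symmetric monoidal structure $\otimes$ and its internal homs $\cC^\cA$.

\begin{enumerate}[label=(T\arabic*),itemsep=1pt]
\item Morphisms out of $\cA_1\otimes\dots\otimes\cA_n$ are determined by their composites with a natural functor from the product of the underlying categories (\cite[\S7]{Alm26a}).
\item Morphisms $\cB\to\cC^\cM$ are the arrows of $\iiHom(\cB,\cC)$. A context of length $n$ in $\cC^\cM$ is a compatible sequence of arrows between the truncations of two contexts of length $n$; we denote it by its last arrow. The arrows of $\cC^\cM$ are the commutative squares (\cite[\S\S3.2, 5.6]{Alm26a}).
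\item $\cC^{\cO_2}$ is obtained by applying $\cont$ to the category of display maps $\Gamma_1\to\Gamma_0$ and commutative squares. A type over $\Gamma_1\to\Gamma_0$ is a pair $(T,U)$ with $T$ over $\Gamma_0$ and $U$ over $\Gamma_1.T$, and its extension is isomorphic to $\Gamma_1.T.U\to\Gamma_0.T$ (\cite[\S\S3.1, 5.6]{Alm26a}).
\item Theories with only sort axioms correspond to locally finite direct categories, and their tensor product corresponds to the product of categories. In particular, $\cO_{m_1}\otimes\dots\otimes\cO_{m_n}$ has a sort for each $c$ in the poset $\prod_i\{1,\dots,m_i\}$, in a context with one variable of each sort $c'<c$. Replacing $\cO_{m_1}$ by $\cO_{m_1}^+$ adds one operation of each sort $(m_1,d)$, in a context with one variable of each sort $(i,d')$ such that $i<m_1$ and $d'\le d$ (\cite[\S\S2--3]{Alm25}, \cite[\S9]{Alm26a}).
\end{enumerate}

\begin{notation}\label{not: structure maps}
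The theory $\cM\sqcup_{\cO_1}\cO_2$, glued along the target of $\cM$, has an operation $f:X'\to X$ and a sort $Y(x)$ for $x:X$. Consider the inclusion $\cO_1\to\cO_2$, the morphism $\cO_2\to\cO_1\sqcup\cO_1$ sending the two sorts to the two closed sorts, and the morphism $\cO_2\to\cM\sqcup_{\cO_1}\cO_2$ classifying $Y(f(x'))$. They induce
$$
b:\cC^{\cO_2}\to\cC,\qquad k:\cC\times\cC\to\cC^{\cO_2},\qquad \sub:\cC^\cM\times_\cC\cC^{\cO_2}\to\cC^{\cO_2}.
$$
In terms of (T3), these take the base, form a constant family, and pull back. The following equalities of contextual functors already hold between the morphisms of theories that induce them:
\begin{equation}\label{eq: identities}
\begin{gathered}
bk(\Gamma,\Delta)=\Gamma,\qquad b\sub(m,W)=\dom m,\qquad \sub(\id,W)=W,\\
\sub(m',\sub(m,W))=\sub(mm',W),\qquad \sub(m,k(\Gamma,\Delta))=k(\dom m,\Delta).
\end{gathered}
\end{equation}
If $\cC$ has a unit type, we define $j,j':\cC\to\cC^{\cO_2}$ by $j=k(u,-)$ and $j'=k(-,u)$, where $u$ stands for the composite $\cC\to\cZ\to\cC$. If $\cC$ is telescopic, the assignments $(\Gamma_1\to\Gamma_0)\mapsto\Gamma_1$ and $(T,U)\mapsto\Sigma(T,U)$ form a weak morphism. Its strictification $\Sigma:\cC^{\cO_2}\to\cC$ is natural in $\cC$ and satisfies
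\begin{equation}\label{eq: sigma}
\Sigma j=\Id=\Sigma j'.
\end{equation}
\end{notation}

\section{Left adjoint endofunctors and the unit}

\subsection{The effect of a left adjoint on types}

In this subsection $F:\Cont\to\Cont$ is a functor with a right adjoint $R$. Since $R\cZ=\cZ$, a unit type of $\cC$ induces one of $R\cC$.

\begin{lemma}\label{lem: components}
For every set $S$, the category $R\cZ(S)$ is codiscrete. There is a bijection $\pi_0(F\cB)\cong\pi_0(F\cO_1)\times\pi_0\cB$, natural in $\cB$ and $F$.
\end{lemma}

\begin{proof}
As $\cZ(\varnothing)$ is an equalizer of two maps $\cZ\to\cZ(\{0,1\})$, we may assume $S\neq\varnothing$. Then $\cD=R\cZ(S)$ has a unit type, so any two of its objects are isomorphic to objects $X$, $Y$ of the same length. Define $\mu:S^3\to S$ by $\mu(x,y,z)=z$ if $x=y$ and $\mu(x,y,z)=x$ otherwise. It induces a contextual functor $\mu:\cD^3\to\cD$ satisfying
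$$
\mu(x,y,y)=\mu(x,y,x)=\mu(y,y,x)=x.
$$
An arrow $f:X\to Y$ gives an arrow $\mu(\id_X,f,\id_Y):Y\to X$. For arrows $f,g,h:X\to Y$ we have
$$
\mu(f,h,g)=\mu(f,\id_Y,g)\circ\mu(\id_X,h,\id_X)=\mu(f,\id_Y,g).
$$
Taking $h=f$ and $h=g$ yields $g=f$. So $\cD$ is a symmetric preorder with a terminal object, hence codiscrete.

Its presheaf of types is then constant, so $\cD\cong\cZ(\Hom(F\cO_1,\cZ(S)))$. It follows that $\Set(\pi_0F\cB,S)\cong\Set(\pi_0F\cO_1\times\pi_0\cB,S)$, naturally in all variables.
\end{proof}

\begin{lemma}\label{lem: types of FM}
Every type of $F\cM$ is a substitution instance of a type in the image of one of the two ends $F\cO_1\to F\cM$.
\end{lemma}

\begin{proof}
The comultiplication sends a type $T$ to a type of $F\cM\sqcup_{F\cO_1}F\cM$, which is an instance of a type from one of the two copies. Collapse that copy by the counit. This is a retraction of the comultiplication, and it sends the collapsed copy into an end.
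\end{proof}

The next consequence of Lemma \ref{lem: components} will take care of all coherence conditions.

\begin{lemma}\label{lem: rigid tensor}
For $n\ge1$, the only natural endomorphism $\varepsilon$ of $(\cA_1,\dots,\cA_n)\mapsto\cA_1\otimes\dots\otimes\cA_n$ is the identity.
\end{lemma}

\begin{proof}
Applying Lemma \ref{lem: components} in each variable in turn shows that $\pi_0\varepsilon$ is the identity. Consider $\cO_{m_1}\otimes\dots\otimes\cO_{m_n}$, as described in (T4). If $\varepsilon$ fixes all sorts $c'<c$, then it fixes the context of $c$. There is only one type with head symbol $c$ over that context, so $\varepsilon$ fixes $c$. By induction, $\varepsilon$ is the identity on this theory. The same holds if one factor is replaced by $\cO_{m_i}^+$, because each new operation is the only term of its type in its context.

In general, a functor on a product category is determined by the tuples of arrows with all but one entry an identity. So by (T1) we may assume that all factors but one are of the form $\cO_m$. The remaining factor is generated by the $\cO_m^+$, and we conclude by the above.
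\end{proof}

\subsection{The unit}

\begin{proposition}\label{prop: unit}
The unit $\cI$ of a biclosed monoidal structure $\bx$ on $\Cont$ is isomorphic to $\cO_1$.
\end{proposition}

\begin{proof}
Let $F=\cO_1\bx-$, with right adjoint $R$. As $F\cI\cong\cO_1$, Lemma \ref{lem: components} shows that $\pi_0F\cO_1$ and $\pi_0\cI$ are singletons. In particular there is a morphism $\cO_1\to\cI$. It induces a transformation $\varepsilon:F\Rightarrow\Id$, which is bijective on $\pi_0$, with mate $\eta:\Id\Rightarrow R$.

\smallskip\noindent\textbf{Step 1: $\varepsilon$ generates $\cO_n$.} Let $\cB\subset\cO_n$ be a subobject meeting every class of $\pi_0\cO_n$, and suppose that it contains $\cO_{i-1}$, where $i\le n$. A shortest context of $\cB$ outside $\cO_{i-1}$ has the form $\Gamma.O_i(y_1,\dots,y_{i-1})$ with $\Gamma\in\cO_{i-1}$. Substitute for each variable of $\Gamma$ the variable with the same sort symbol in the generic context of $\cO_{i-1}$. This produces the generic type $O_i$, so $\cB\supset\cO_i$. By induction, $\cB=\cO_n$.

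It follows that $\eta$ is injective on types. On $\Fam$ it is also injective on terms: given distinct terms $t$, $t'$ of the same type, the family $U(\gamma,x)=\{x\}$ has $U[t]\ne U[t']$.

It also follows that every context of $\cI$ lies in the subobject generated by $\varepsilon_\cI:\cO_1\cong F\cI\to\cI$, so is a power of one closed type. Thus $\cI$ is a single-sorted algebraic theory. Two morphisms $\cI\to\Fam$ that agree after $\varepsilon_\cI$ are identified by $\eta$, hence are equal. So a set carries at most one structure of $\cI$-model.

\smallskip\noindent\textbf{Step 2: the case where $\cI$ does not prove $x=y$.} The free model on $x_1,x_2,\dots$ then has distinct generators. Every permutation of its underlying set is an automorphism, since it transports the structure to itself. So an element $t(x_1,\dots,x_n)$ is fixed by all permutations that fix $x_1,\dots,x_n$, and must be one of these generators. Substituting that generator for any superfluous variables, we see that $t$ equals a variable in its own context. Hence $\varepsilon_\cI$ is an isomorphism.

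\smallskip\noindent\textbf{Step 3: $\cI$ cannot prove $x=y$.} Suppose that it does. Let $\cM_\cI$ be the pushout of $\cO_1\sqcup\cO_1\to\cM$ along $\varepsilon_\cI\sqcup\varepsilon_\cI$. Arrows into a subterminal type are unique, so $\cI\sqcup\cI\to\cM_\cI$ is an epimorphism. Applying $F$ gives an epimorphism $\cO_1\sqcup\cO_1\to\cN:=F\cM_\cI$.

By Lemma \ref{lem: components}, each type of $\cN$ or of $F\cM$ has a \emph{colour} in $\pi_0\cM=\{0,1\}$; terms and variables take the colour of their type. The identity arrow defines $\cM_\cI\to\cI$, and hence $\cN\to\cO_1$. Together with the colouring, this is a morphism to $\cO_1\times\cZ(\{0,1\})$, which is the theory of two sorts and a bijection between them. Interpret both sorts as a two-element set, and the bijection as either the identity or the transposition. These two models agree on $\cO_1\sqcup\cO_1$, hence on $\cN$. But they would differ on any term of colour $1$ whose context only has variables of colour $0$. Therefore, in $\cN$ and so also in $F\cM$,
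\[
\text{every term of colour $1$ has a variable of colour $1$ in its context.}\tag{$*$}
\]

Write $\cM_2=\cM\sqcup_{\cO_1}\cM$ as $X\xrightarrow{f}Y\xrightarrow{g}W$. Remove from it the terms $f(x)$ and $g(f(x))$ in those contexts that have no variable of sort $Y$. What remains is a subobject $\cB$. Indeed, if a context has no variable of sort $Y$, then its remaining terms are variables, so the remaining substitutions out of it land in contexts of the same kind. By $(*)$, the map $\varepsilon:F\cM_2\to\cM_2$ sends both copies of $F\cM$ into $\cB$, so it factors through $\cB$.

On the other hand, $\varepsilon_\cM$ does not factor through $\cO_1\sqcup\cO_1$, since $\eta$ is injective on $\Fam$. So it sends some term $t$ to the operation of $\cM$ applied to a variable. Then $\varepsilon$ sends the comultiplication of $t$ to $g(f(x))$ in a context with no variable of sort $Y$, a contradiction.
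\end{proof}

\begin{notation}\label{not: homs}
From now until the end of \S\ref{sec: main}, we fix a biclosed monoidal structure $\bx$ with unit $\cO_1$, and suppress its unitors. Its internal homs are defined by
$$
\Hom(\cA\bx\cB,\cC)\cong\Hom(\cB,[\cA,\cC])\cong\Hom(\cA,\langle\cB,\cC\rangle).
$$
Both send colimits in the first variable to limits. The associator gives a natural isomorphism
\begin{equation}\label{eq: interchange}
[\cA,\langle\cE,\cC\rangle]\cong\langle\cE,[\cA,\cC]\rangle .
\end{equation}
By the compatibility of the associator with the unitors (\cite{Kel64}), it is the identity if $\cA$ or $\cE$ is $\cO_1$, and on closed types it is the identity of $\Hom(\cA\bx\cE,\cC)$.
\end{notation}

\section{Recovering natural transformations}

The cocategory structure of $\cM$ makes $[\cM,\cC]$ an internal category in $\Cont$ with object of objects $\cC$. Our goal in this section is to identify it with $\cC^\cM$.

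\subsection{The square of the free arrow}

Let $\Sq$ be the algebraic theory of a commutative square of unary operations. We denote its sorts by $X_{ij}$ for $i,j\in\{0,1\}$, and call $i$ the \emph{column} and $j$ the \emph{row}. The ends of $\cM$ also determine four closed types $X_{ij}$ in $\cQ=\cM\bx\cM$, and four arrows between them, which we call \emph{edges}.

\begin{proposition}\label{prop: square}
There is an isomorphism $\cQ\cong\Sq$ preserving the edges.
\end{proposition}

\begin{proof}
\textbf{Step 1: a morphism $\rho:\cQ\to\Sq$.} By Lemma \ref{lem: types of FM} for $-\bx\cM$, every type of $\cQ$ is a weakening of some $X_{ij}$, and by Lemma \ref{lem: components} these lie in distinct classes. So $\cQ$ is a four-sorted algebraic theory. The counits give two morphisms $\cQ\to\cM$, with a common composite $\cQ\to\cO_1$. The latter sends each term $t$ to a variable $v(t)$ of its context. If $t$ has sort $X_{ij}$ and $v(t)$ has sort $X_{i'j'}$, the two morphisms to $\cM$ show that $i'\le i$ and $j'\le j$.

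Thus the morphism $\cQ\to\cO_1\times\cZ(\{0,1\}^2)$ that records $v$ and the sorts factors through the subobject $\Sq$. This defines $\rho$. It preserves the edges, and both morphisms $\cQ\to\cM$ factor through it.

\smallskip\noindent\textbf{Step 2: $\cQ$ is generated by edges and diagonals,} where a \emph{diagonal} is a term of sort $X_{11}$ all of whose variables have sort $X_{00}$. Comultiply twice in the first factor and apply $\rho$ to the outer copies:
$$
\delta:\cQ\longrightarrow\cQ\sqcup_\cM\cQ\sqcup_\cM\cQ\longrightarrow\Sq\sqcup_\cM\cQ\sqcup_\cM\Sq .
$$
The codomain has columns $0,1,2,3$, and $\delta$ sends columns $0,1$ to columns $0,3$. Collapsing the two copies of $\Sq$ is a retraction of $\delta$. Every term of the codomain is built from edges and from terms of the middle copy. Among these, the edge inside column $0$ is the only one with output in column $0$, and the edge inside column $3$ is the only one with an input in column $3$.

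Applying this to $\delta(t)$ and retracting, we obtain the following alternative for every term $t$ of $\cQ$. Either $t$ is a variable or an edge applied to a variable, or $t$ has its sort in column $1$ and is a weakening of a term with all variables in column $0$. The same holds for rows. Using the two statements in succession, every term is a variable, an edge applied to a variable, or a weakened diagonal.

\smallskip\noindent\textbf{Step 3: $\cQ$ is generated by edges.} Let $t$ be a diagonal. Its comultiplication in $\cQ\sqcup_\cM\cQ$ is built from edges and from diagonals of the two copies. Diagonals have inputs in row $0$ and output in row $1$, edges are unary, and no generator leads from row $1$ to row $0$. So this expression contains at most one diagonal. Collapsing a copy that contains it, we find that $t$ is a path of edges applied to a variable.

The sort and the variable of such a term are detected by $\rho$. So the only possible further equation is between the two paths from $X_{00}$ to $X_{11}$, applied to the same variable $x$. If it holds in some context, then it holds in the context $x:X_{00}$, by substituting paths applied to $x$ for the other variables. Hence either $\rho$ is an isomorphism, or $\cQ$ is free on its edges.

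\smallskip\noindent\textbf{Step 4: $\cQ$ is not free on its edges.} Suppose it were. The closed types of $[\cM,\Fam]$ are the functions, and the arrows between them would be arbitrary, possibly non-commutative, squares. Let $e:\Fam\to[\cM,\Fam]$ be induced by the counit, and let $X=\{0,1\}$. There would be an arrow $e(u)\to e(X)$, hence a point of $e(X)$, with source $0$ and target $1$. Let $T$ be a family over $X$ with $T(0)\neq\varnothing=T(1)$. Substituting that point into $e(T)$ gives a closed type of $[\cM,\Fam]$ with source $T(0)$ and target $T(1)$. This is a function $T(0)\to\varnothing$, which is absurd.
\end{proof}

\begin{corollary}\label{cor: points}
For every $\cC$, the points of a closed type $f:X\to Y$ of $[\cM,\cC]$ correspond, by taking source and target, to the pairs $(x,fx)$ with $x$ a point of $X$. Consequently:
\begin{enumerate}[label=(\alph*),noitemsep]
\item each point of the source of a context of $[\cM,\cC]$ lifts uniquely to a point of that context;
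\item $\cM\bx\cO_1^+$ is the pushout of $\cM\bx\cO_1$ and the source copy of $\cO_1^+$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $\cC$ has a unit type, then points of $f$ are arrows $\id_u\to f$, and Proposition \ref{prop: square} applies. In general, \eqref{eq: telescopes} and Lemma \ref{lem: components} exhibit $[\cM,\cC]\to[\cM,\cC^\Sigma]$ as a pullback of a functor between codiscrete categories, so it is fully faithful. This reduces the claim to $\cC^\Sigma$. Then (a) follows by induction on length, and (b) by the Yoneda lemma.
\end{proof}

\subsection{Cells and natural transformations}

Given $f,g:\cB\to\cC$, a \emph{cell} from $f$ to $g$ is a morphism $\cM\bx\cB\to\cC$, or equivalently $\cB\to[\cM,\cC]$, with ends $f$ and $g$. Cells have identities and can be composed.

\begin{construction}[From cells to transformations]\label{constr: underlying}
Let $\beta$ be a cell from $f$ to $g$, and $\Delta$ a context of $\cB$. In any $\cC'$ under $\cC$, a point of $f\Delta$ lifts uniquely to $\beta\Delta$, and the target of the lift is a point of $g\Delta$. This rule defines an arrow $|\beta|_\Delta:f\Delta\to g\Delta$. By uniqueness of lifts, $|\beta|$ is a natural transformation, and $\beta\mapsto|\beta|$ is natural in $\cB$ and $\cC$ and preserves identities and composition.
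\end{construction}

For the opposite direction we first treat a free theory $\cG$. The product $\cG\times\cZ(\{0,1\})$ consists of the contexts, types and terms of $\cG$ with a colour $0$ or $1$ attached to each variable, type and term. Let $\cG^\uparrow$ be the subobject where types and terms of colour $0$, including the types in a context, only contain variables of colour $0$. The counit of $\cM$ and the projection $\pi_0(\cM\bx\cG)\to\pi_0\cM$ from Lemma \ref{lem: components} give a natural morphism
$$
r:\cM\bx\cG\longrightarrow\cG\times\cZ(\{0,1\}).
$$

\begin{lemma}\label{lem: colours}
The morphism $r$ factors through $\cG^\uparrow$.
\end{lemma}

\begin{proof}
Morphisms of free theories commute with substitution, so they introduce no new variables, and $\cG^\uparrow$ is functorial in $\cG$. By generation we may thus assume $\cG=\cO_n^+$. The claim is clear for $\cO_1$ and on the two ends, so the case $n=1$ follows from Corollary \ref{cor: points}(b).

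Let $n\ge2$, and let $t$ be a term of colour $0$. Then $r(t)$ is a variable or $\theta$ applied to variables. For each variable $y$ occurring in it there is a morphism $h:\cO_n^+\to\cO_1$ with $h(r(t))=y$: send every sort to the unique one, and $\theta$ to a suitable argument. By naturality of $r$ and the case of $\cO_1$, the variable $y$ has colour $0$.

By Lemma \ref{lem: types of FM}, a type of colour $0$ has the form $T[\sigma]$ with $T$ from the source end. The components of $\sigma$ are terms of colour $0$, so $r(T[\sigma])$ only contains variables of colour $0$.
\end{proof}

\begin{construction}[From transformations to cells]\label{constr: cell}
For a context $\Gamma$ of $\cG^\uparrow$, let $\Gamma_1$ be the underlying context of $\cG$, and $\Gamma_0$ the context formed by its variables of colour $0$. The projection $\Gamma_1\to\Gamma_0$ is functorial in $\Gamma$, and is a display map up to reordering of variables. As $\cG$ is free, a type or term of colour $i$ over $\Gamma$ is the same as a type or term of $\cG$ over $\Gamma_i$.

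Given $\nu:f\Rightarrow g$ in $\iiHom(\cG,\cC)$, form the pullback along $\nu_{\Gamma_0}$
$$
P(\Gamma)=f\Gamma_0\times_{g\Gamma_0}g\Gamma_1 .
$$
Send a type $T$ of colour $0$ to $fT$ substituted along the first projection, and a type of colour $1$ to $gT$ substituted along the second. In these two cases, pasting of pullbacks identifies $P(\Gamma.T)$ with $P(\Gamma)\times_{f\Gamma_0}f(\Gamma_0.T)$ and with $P(\Gamma)\times_{g\Gamma_1}g(\Gamma_1.T)$, respectively. So $P$ is a weak morphism. Composing its strictification with $r$ gives a cell $\widetilde\nu$ from $f$ to $g$. If $\nu$ is an identity then $P(\Gamma)\cong f\Gamma_1$, and $\widetilde\nu$ is the identity cell.

The construction is natural in $\cG$ and $\cC$. By density it comes from a natural morphism $\cC^\cM\to[\cM,\cC]$ that preserves ends and identities. This defines $\widetilde\nu$ for transformations with an arbitrary domain $\cB$.
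\end{construction}

\begin{proposition}\label{prop: cells}
Constructions \ref{constr: underlying} and \ref{constr: cell} are inverse to each other. Hence $[\cM,\cC]\cong\cC^\cM$ as internal categories over $\cC$, naturally in $\cC$. Likewise $\langle\cM,\cC\rangle\cong\cC^\cM$.
\end{proposition}

\begin{proof}
We have $|\widetilde\nu|=\nu$ by Lemma \ref{lem: rigid cells}. Put $\beta^\circ=\widetilde{|\beta|}$. This operation on cells is natural and preserves ends and identities; we must show that $\beta^\circ=\beta$.

By the associator and Proposition \ref{prop: square}, a cell between two morphisms $\cM\bx\cB\to\cC$ is a morphism $\Sq\bx\cB\to\cC$. As $-\bx\cB$ preserves colimits, this is a commutative square of cells between morphisms $\cB\to\cC$. Two opposite sides are its source and target, and the other two are its restrictions along the ends $\cB\to\cM\bx\cB$.

Let $\beta$ be a cell from $f$ to $g$. The square $\beta\circ\id_f=\beta\circ\id_f$ is a cell $\Theta$ with source $\id_f$ and target $\beta$, whose restrictions are $\id_f$ and $\beta$. Then $\Theta^\circ$ has the same source and target, and by naturality its restrictions are $\id_f$ and $\beta^\circ$. Its commutativity says that $\beta\circ\id_f=\beta^\circ\circ\id_f$.

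The last assertion follows by reversing the order of the factors of $\bx$.
\end{proof}

From now on we treat these isomorphisms as identifications.

\section{Dependent types from closed families}\label{sec: two-continuous}

\begin{definition}
A \emph{$2$-continuous functor} is a right adjoint $R:\Cont\to\Cont$ equipped with a natural isomorphism $R(\cC^\cM)\cong(R\cC)^\cM$ of internal categories over $R\cC$. A morphism of such functors is a natural transformation commuting with these isomorphisms. The \emph{theory} of $R$ is the value $\cE$ of its left adjoint at $\cO_1$.
\end{definition}

Taking closed types in $R(\cC^\cM)\cong(R\cC)^\cM$ gives an isomorphism of categories
\begin{equation}\label{eq: closed types}
\iiOb_1(R\cC)\cong\iiHom(\cE,\cC),
\end{equation}
natural in $\cC$ and $R$. By \eqref{eq: interchange} and Proposition \ref{prop: cells}, the functors $[\cE,-]$ and $\langle\cE,-\rangle$ are $2$-continuous with theory $\cE$, naturally in $\cE$. This applies in particular to $(-)^\cE$.

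Fix a $2$-continuous $R$ with theory $\cE$, and a telescopic $\cC$. Put
$$
\cD=R\cC,\qquad\cT=R(\cC^{\cO_2}),\qquad\cS=R(\cC^\cM\times_\cC\cC^{\cO_2})=\cD^\cM\times_\cD\cT .
$$
We keep the names $b,k,j,j',\sub,\Sigma$ for the images of these morphisms under $R$. They still satisfy \eqref{eq: identities} and \eqref{eq: sigma}. The unit types of $\cD$ and $\cT$ are both written $u$.

\begin{construction}\label{constr: L}
We equip $\iiOb_1(\cD)$, with terminal object $u$, with the following data $\cL(\cE,\cC)$.
\begin{itemize}[noitemsep]
\item A type over $X$ is a closed type $\tau$ of $\cT$ with $b\tau=X$. Its substitution along $f:X'\to X$ is $f^*\tau=\sub(f,\tau)$.
\item The extension of $X$ by $\tau$ is $\Sigma\tau$. The projection $\Sigma\tau\to X$ is the image under $\Sigma\sub$ of the arrow $(\id_X,\tau)\to(X\to u,\,u)$ of $\cS$ given by $\id_X$ on domains.
\item The arrow $\Sigma f^*\tau\to\Sigma\tau$ over $f$ is the image under $\Sigma\sub$ of the arrow $(f,\tau)\to(\id_X,\tau)$ given by $f$ and $\id_\tau$.
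\end{itemize}
Here we used that $\Sigma\sub(X\to u,\,u)=\Sigma j'X=X$, functorially in $X$. Only closed types and arrows between them occur in this construction. So by \eqref{eq: closed types} it depends on $\cE$ and $\cC$ alone, and not otherwise on $R$.
\end{construction}

\begin{proposition}\label{prop: comparison}
The data $\cL(\cE,\cC)$ form a category with attributes, and the inclusion $\iiOb_1(\cD)\to\cD$ extends to a weak morphism, natural in $R$ and $\cC$. Its action $p$ on types sends $jY$ to the weakening of $Y$ over $u$.
\end{proposition}

\begin{proof}
For $f:X'\to X$ in $\iiOb_1(\cD)$, consider
$$
m_f:X'\times u\longrightarrow u\times X,\qquad(x',*)\longmapsto(*,fx').
$$
It lies over $X'\to u$, so it is a context of length $2$ in $\cD^\cM$. For a type $\tau$ over $X$ we obtain a context of length $2$ in $\cS$,
$$
w(f,\tau)=(m_f,\;u\times\tau),
$$
which extends the closed type $(X'\to u,\,u)$. Therefore $\Sigma\sub w(f,\tau)=X'.p(f,\tau)$ for a unique type $p(f,\tau)$ of $\cD$ over $X'$. Deleting the factors $u$ is an isomorphism $\omega_{f,\tau}:w(f,\tau)\to(f,\tau)$ in $\cS$. We define
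$$
p(\tau)=p(\id_X,\tau),\qquad c_\tau=\Sigma\sub(\omega_{\id,\tau}):X.p(\tau)\xrightarrow{\ \cong\ }\Sigma\tau .
$$

We make two observations. Firstly, $w(f,\tau)$ is the distinguished pullback of $w(\id_X,\tau)$ along the arrow $(X'\to u,\,u)\to(X\to u,\,u)$ given by $f$, as one checks in each of the two factors of $\cS$. The contextual functor $\Sigma\sub$ sends this arrow to $f$, so
$$
p(f,\tau)=p(\tau)[f].
$$
Secondly, in $\cD^\cM\times_\cD\cD^\cM\times_\cD\cT$ consider the isomorphism $(m_{\id_{X'}},\,u\times f,\,u\times\tau)\to(\id_{X'},f,\tau)$ that deletes the factors $u$. Composing the first two coordinates sends it to $\omega_{f,\tau}$, and applying $\sub$ to the last two sends it to $\omega_{\id,f^*\tau}$. By \eqref{eq: identities}, these have the same image under $\sub$. Hence
$$
p(f^*\tau)=p(f,\tau),\qquad c_{f^*\tau}=\Sigma\sub(\omega_{f,\tau}).
$$

Thus $p$ commutes with substitution. The isomorphisms $\omega$ turn the display map of $w(\id_X,\tau)$, and the top arrow $w(f,\tau)\to w(\id_X,\tau)$ of the above distinguished square, into the two arrows of $\cS$ used in Construction \ref{constr: L}. So the isomorphisms $c_\tau$ identify the projections and substitution squares of $\cL(\cE,\cC)$ with those of $\cD$. This gives the weak morphism, and the axioms for $\cL(\cE,\cC)$ are inherited from $\cD$.

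Every step is natural in $R$ and $\cC$. Finally, $m_{\id_u}$ is an identity, so $\Sigma\sub w(\id_u,jY)=\Sigma j(u\times Y)=u\times Y$.
\end{proof}

\begin{corollary}\label{cor: comparison}
Strictification gives a fully faithful contextual functor $p_R:\cont\,\cL(\cE,\cC)\to R\cC$, natural in $R$ and $\cC$. It is an isomorphism provided that $p$ is bijective on the types over each closed type of $R\cC$.
\end{corollary}

\begin{proof}
It is fully faithful because the weak morphism is. Each context in its image is isomorphic to a closed type, and up to this isomorphism $p_R$ acts on types by $p$. So bijectivity on objects follows by induction on length.
\end{proof}

\section{The uniqueness theorem}\label{sec: main}

The morphisms of theories in Notation \ref{not: structure maps} also induce morphisms $b$, $k$, $\sub$ for $[\cO_2,\cC]$, and these satisfy \eqref{eq: identities}. We call a morphism between any two of $\cC^{\cO_2}$ and $[\cO_2,\cC]$ \emph{compatible} if it commutes with $b$, $k$ and $\sub$.

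\subsection{Fibres}

\begin{lemma}\label{lem: fibres}
For $\cC$ with a chosen unit type there is a natural compatible morphism $s:[\cO_2,\cC]\to\cC^{\cO_2}$. Moreover, a compatible endomorphism of $\cC^{\cO_2}$ that is natural in telescopic $\cC$ is the identity.
\end{lemma}

\begin{proof}
The morphism $\cO_2\to\cO_1\sqcup\cO_1$ becomes invertible once the first sort is made a unit type, that is, $\cZ\sqcup_{\cO_1}\cO_2\cong\cZ\sqcup\cO_1$. Apply $[-,\cC]$ and pull back along $\cZ=[\cZ,\cZ]\to[\cZ,\cC]$. This shows that $j$ identifies $\cC$ with the pullback of $b:[\cO_2,\cC]\to\cC$ along $\cZ\to\cC$.

Let $\cC_*$ be the pullback of $\dom:\cC^\cM\to\cC$ along $\cZ\to\cC$. Its objects are the contexts equipped with a point $\gamma$. We obtain a natural contextual functor
$$
\ev:\cC_*\times_\cC[\cO_2,\cC]\longrightarrow\cC,\qquad j\ev(\gamma,W)=\sub(\gamma,W).
$$
By \eqref{eq: identities}, it satisfies
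\begin{equation}\label{eq: ev}
\ev(\gamma,k(\Gamma,\Delta))=\Delta,\qquad\ev(\gamma,\sub(m,W))=\ev(m\gamma,W).
\end{equation}
The same applies to $\cC^{\cO_2}$, where $\ev$ takes the fibre of $\Gamma_1\to\Gamma_0$ at $\gamma$. The fibre at the generic point is $\Gamma_1$ itself, viewed in $\cC[\Gamma_0]$. So an object or arrow of $\cC^{\cO_2}$ is determined by its base and its fibre at the generic point.

Let $W$ be a context of $[\cO_2,\cC]$ and $W_0=bW$. Applying $\ev$ in $\cC[W_0]$ at the generic point gives a display map $W_1\to W_0$. In any $\cC'$ under $\cC$, the points of $W_1$ over $\gamma$ are the points of $\ev(\gamma,W)$. By functoriality of $\ev$, the assignment $W\mapsto(W_1\to W_0)$ is a functor.

Now let $T$ be a type over $W$. Given a point $\gamma$ of $W_0$, a point $a$ of $bT[\gamma]$ and a point $y$ of $\ev(\gamma,W)$, substitute $y$ into the last type of $\ev((\gamma,a),W.T)$. This rule defines a type $U$ over $W_1.bT$. Since $\ev$ is a contextual functor, $T\mapsto(bT,U)$ commutes with substitution, and the points of $(W.T)_1$ are naturally those of $W_1.bT.U$. So we have a weak morphism into the category with attributes of (T3). Let $s$ be its strictification.

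By construction $s$ is natural and commutes with $b$ and $\ev$. It commutes with $k$ and $\sub$ because, by \eqref{eq: ev}, the two sides have the same bases and fibres. Finally, a natural compatible endomorphism of $\cC^{\cO_2}$ preserves bases and fibres at generic points, so it is the identity.
\end{proof}

\subsection{Every dependent type comes from a closed family}

\begin{proposition}\label{prop: contraction}
Suppose that there is a compatible morphism $i:\cD^{\cO_2}\to[\cO_2,\cD]$, natural in $\cD\in\Cont$. Then for $R=\langle\cE,-\rangle$ and telescopic $\cC$, the functor $p_R$ is an isomorphism.
\end{proposition}

\begin{proof}
We keep the notation of \S\ref{sec: two-continuous} and verify the condition in Corollary \ref{cor: comparison}.

\smallskip\noindent\textbf{$p$ is surjective.} Using \eqref{eq: interchange}, define
$$
\varphi:\cD^{\cO_2}\xrightarrow{\ i\ }[\cO_2,\langle\cE,\cC\rangle]\cong\langle\cE,[\cO_2,\cC]\rangle\xrightarrow{\ \langle\cE,s\rangle\ }\cT .
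$$
Each of the three morphisms is natural in $\cE$ and $\cC$ and commutes with $b$, $k$ and $\sub$. Hence $\varphi$ preserves the unit type, and $G=\Sigma\varphi:\cD^{\cO_2}\to\cD$ satisfies $Gj=\Id=Gj'$.

Let $X.T$ be a context of length $2$ in $\cD$. It is also a closed type $(X,T)$ of $\cD^{\cO_2}$; put $\tau=\varphi(X,T)$. Then
$$
X.p(\tau)=\Sigma\sub(m_{\id_X},u\times\tau)=G(W),\qquad\text{where }W=\sub(m_{\id_X},\,u\times(X,T)).
$$
We compute $W$ in $\cD^{\cO_2}$ using (T3). Its first type is $j'X=(X,u)$, and its second type is $(u,T(x))$, where $x$ is the variable of type $X$. Let $\iota:j'X\to jX$ be the arrow given by $X\to u$ on bases and by the symmetry $X\times u\to u\times X$ on total contexts. Then $W$ is the distinguished pullback of $j(X.T)$ along $\iota$. Applying $G$, we obtain
$$
p(\tau)=T[G\iota].
$$
By \eqref{eq: closed types}, $X$ is a morphism $\cE\to\cC$ and $G\iota$ is a transformation $X\Rightarrow X$, which depends naturally on $\cE$ and $\cC$. It is the identity by Lemma \ref{lem: rigid cells}. Hence $p(\tau)=T$.

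\smallskip\noindent\textbf{$p$ is injective.} The assignment $\tau\mapsto b\tau.p(\tau)$ is a map
$$
\Hom(\cE,\cC^{\cO_2})\longrightarrow\Hom(\cO_2,\langle\cE,\cC\rangle)\cong\Hom(\cE,[\cO_2,\cC]),
$$
natural in $\cE$ and $\cC$. So it is composition with a natural morphism $q:\cC^{\cO_2}\to[\cO_2,\cC]$. This commutes with $b$ by definition, and with $\sub$ because $p(f^*\tau)=p(\tau)[f]$. It commutes with $k$ because $k(X,Y)=\sub(X\to u,\,jY)$ and $p(jY)=Y$. By Lemma \ref{lem: fibres} we have $sq=\Id$, so $q$ is a monomorphism.
\end{proof}

\subsection{Conclusion of the proof}

\begin{lemma}\label{lem: extension}
For every $2$-continuous functor $R$ with theory $\cE$ there is a morphism $\widehat p_R:\cC^\cE\to R\cC$, natural in $R$ and in $\cC\in\Cont$. If $p_R$ is invertible for all telescopic $\cC$, then $\widehat p_R$ is invertible for all $\cC$.
\end{lemma}

\begin{proof}
Take $\bx$ to be $\otimes$. Then the identification of Proposition \ref{prop: cells} is the identity, by Lemma \ref{lem: rigid cells}, and Proposition \ref{prop: contraction} applies with $i=\Id$. So $p_{(-)^\cE}$ is invertible. For telescopic $\cC$, put $\widehat p_R=p_R\circ p_{(-)^\cE}^{-1}$. As $p(jY)=Y$, it acts on closed types as the identity of $\Hom(\cE,\cC)$.

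Both $(-)^\cE$ and $R$ preserve the pullback \eqref{eq: telescopes}. The morphism $\widehat p_R$ commutes with $\cC^\Sigma\to\cZ^\Sigma$, which preserves the telescopic structure. It also commutes with $\cZ\to\cZ^\Sigma$, because a morphism out of $\cZ^\cE=\cZ$ is determined by a closed type. Passing to pullbacks gives the required morphism for all $\cC$, and the last assertion follows.
\end{proof}

\begin{theorem}\label{th: main}
Let $(\bx,\cI)$ be a biclosed monoidal structure on $\Cont$, or equivalently on $\GAT$. There is exactly one isomorphism $\cI\cong\cO_1$ and exactly one natural isomorphism $\cA\bx\cB\cong\cA\otimes\cB$, and these make the identity functor strong monoidal. The only braiding of $\bx$ is the one corresponding to the symmetry of $\otimes$.
\end{theorem}

\begin{proof}
By Proposition \ref{prop: unit} we have $\cI\cong\cO_1$, and the isomorphism is unique since $\cO_1$ has only one closed type.

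Applying Lemma \ref{lem: extension} to the functors $[\cA,-]$ gives morphisms $i_\cA:\cD^\cA\to[\cA,\cD]$, natural in $\cA$ and $\cD$. By Lemma \ref{lem: rigid tensor} for $n=1$, the morphism $i_{\cO_1}$ is the identity. Hence $i_\cM$ preserves ends, and it is the identity by Lemma \ref{lem: rigid cells}. Naturality in $\cA$ now shows that $i_{\cO_2}$ is compatible.

We can therefore apply Proposition \ref{prop: contraction} and Lemma \ref{lem: extension} to the functors $\langle\cE,-\rangle$. They give isomorphisms $\cC^\cE\cong\langle\cE,\cC\rangle$, natural in $\cE$ and $\cC$. Taking left adjoints, we obtain a natural isomorphism $\cA\bx\cE\cong\cA\otimes\cE$.

By Lemma \ref{lem: rigid tensor}, two parallel natural isomorphisms are equal whenever their domain is isomorphic to an iterated tensor product functor. With two factors, this gives the uniqueness of the isomorphism and of the braiding. With one factor and with three factors, it gives compatibility with the unitors and with the associators.
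\end{proof}

\section{A non-associative product}\label{sec: hypotheses}

We finish by showing that the use of associativity was unavoidable.

\begin{proposition}
There is a functor $\boxtimes:\Cont\times\Cont\to\Cont$, not naturally isomorphic to $\otimes$, that is a left adjoint in each variable and has natural isomorphisms $\cA\boxtimes\cB\cong\cB\boxtimes\cA$ and $\cO_1\boxtimes\cB\cong\cB$.
\end{proposition}

\begin{proof}
Given $\cC$, form a category with attributes on the same underlying category whose types over $\Gamma$ are the types $T$ of $\cC$ over $\Gamma\times\Gamma$. Substitution along $\sigma$ is $T[\sigma\times\sigma]$, and the extension by $T$ is the extension by its restriction to the diagonal. Let $R\cC$ be the result of applying $\cont$. The functor $R$ preserves limits and filtered colimits, so it has a left adjoint $F$.

Restriction to the diagonal and weakening along the first projection induce transformations $\Id\Rightarrow F\Rightarrow\Id$. Their composite is the identity, and both are invertible at $\cO_1$. Using the first on the left and the second on the right, define $\cA\boxtimes\cB$ as the pushout of
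$$
F\cA\otimes F\cB\longleftarrow(F\cA\otimes\cB)\sqcup(\cA\otimes F\cB)\longrightarrow\cA\otimes\cB .
$$
This is symmetric, and it preserves colimits in each variable, so it is a left adjoint in each variable. For $\cA=\cO_1$ the span is $F\cB\leftarrow\cB\sqcup F\cB\to\cB$, whose pushout is $\cB$.

The transformation $F\Rightarrow\Id$ gives a retraction of $\cA\otimes\cB\to\cA\boxtimes\cB$, hence a natural idempotent on $\boxtimes$. By Lemma \ref{lem: rigid tensor}, it suffices to show that this idempotent is not the identity.

Now $F\cO_2$ is the theory of directed graphs, and $\cO_2\to F\cO_2$ selects the loops. By (T4), the theory $F\cO_2\otimes F\cO_2$ has a sort of vertices, two sorts of edges, and a sort of squares depending on a $2\times2$ matrix of vertices and on four edges. Take $\{0,1\}$ as the set of vertices and $\{*\}$ as every set of edges. Let the set of squares be $\{*\}$ if the matrix has equal rows or equal columns, and empty otherwise.

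On $F\cO_2\otimes\cO_2$ and on $\cO_2\otimes F\cO_2$, all dependent sorts of this model are constantly $\{*\}$. So both restrictions come from the same model of $\cO_2\otimes\cO_2$, and we obtain a model of $\cO_2\boxtimes\cO_2$. The idempotent replaces its family of squares by the constant family, so it is not the identity.
\end{proof}

\begin{remark}
The proof of Proposition \ref{prop: unit} uses closedness on one side only, but the later sections use both internal homs. We do not know whether $\Cont$ has a monoidal structure that is closed on exactly one side. Such a structure could not be braided.
\end{remark}

\end{document}
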